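\documentclass[12pt]{amsart}
\calclayout
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\newcommand{\id}{\mathit{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fM}{\mathfrak{M}}
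\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bdy}{\mathrm{L}}

\tikzset{
  dg/.style={baseline={([yshift=-0.6ex]current bounding box.center)},
    x=8mm,y=7mm,line width=0.6pt,
    every node/.append style={font=\scriptsize}},
  front/.style={preaction={draw,white,line width=4pt}},
  cpn/.style={draw,fill=white,inner sep=1.5pt,minimum height=4.2mm}}

\begin{document}
\title{A trace formula for the M\"obius fusion algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orii and Tachikawa attached an algebra $\fM$ to a pseudo-unitary modular
tensor category with an anti-monoidal involution, and proved that it is a
sum of matrix algebras whose sizes are given by a non-orientable Verlinde
formula. We give a short, self-contained proof of their theorem. By one
change of basis, we compute the trace of two-sided multiplication on a
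family of $\fM$-bimodules. The semisimplicity of $\fM$, its center and the
dimensions of its simple modules then follow by linear algebra, and so does
the decomposition of the bimodules. No $C^*$-structure is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation from physics}

The anyons of a $(2+1)$-dimensional topological phase form a modular tensor
category $\cC$, and a reflection symmetry of the phase is modeled by an
anti-monoidal involution $\sP$ of $\cC$. It was argued in \cite{BBCJW} that
the number of states on $\mathbb{RP}^2$ in the presence of an anyon $X$ is
\begin{equation}\label{eq:MX}
M_X:=\sum_{Y\in\Irr(\cC),\ \sP Y\cong Y^\vee}S_{X,Y}\,\eta_Y ,
\end{equation}
where $\eta_Y$ is the eigenvalue of the reflection on the line
$\Hom(\one,Y\otimes\sP Y)$. The sum should therefore be a non-negative
integer. Orii and Tachikawa \cite{OT} proved this by exhibiting $M_X$ as the
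dimension of a module over their \emph{M\"obius fusion algebra} $\fM$; see
\cite[\S1.1]{OT} for earlier partial results. Our purpose is to give a
simpler proof of their theorem.

\subsection{The structure theorem and the trace formula}

Let $\cC$ be pseudo-unitary, with fusion algebra $\fF$ and primitive
idempotents $e_X\in\fF$, $X\in\Irr(\cC)$. The algebra $\fM$ is spanned by
classes $[Z,f]$ of morphisms $f\colon Z\to\sP Z$, thought of as strands along
the core of a M\"obius band. Loops along the boundary of the band give a
central homomorphism $\bdy\colon\fF\to\fM$, and we write $p_X:=\bdy(e_X)$.
The precise definitions are in Sections~\ref{sec:setting}
and~\ref{sec:algebra}.

\begin{theorem}[{\cite[Theorems~1.2 and~4.20]{OT}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $Z(\fM)=\bdy(\fF)$.
\item If $p_X\neq0$, then $p_X\fM\cong\End_\bC(V_X)$ for an irreducible
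$\fM$-module $V_X$. Each irreducible $\fM$-module is isomorphic to $V_X$ for
exactly one $X$.
\item With $V_X:=0$ for $p_X=0$, we have $\dim V_X=M_X$ for all
$X\in\Irr(\cC)$. Thus $M_X\in\bZ_{\ge0}$ and
$\fM\cong\bigoplus_X\Mat_{M_X}(\bC)$.
\end{enumerate}
\end{theorem}

For $E\in\Irr(\cC)$, the morphisms $Z\to E\otimes\sP Z$ similarly span an
$\fM$-bimodule $\fH_E$, with $\fH_\one=\fM$. Let $\varepsilon(u)$ be the
coefficient of the unit in $u\in\fM$. We deduce Theorem~\ref{thm:main} from
the following identity.

\begin{theorem}\label{thm:trace}
For $E\in\Irr(\cC)$ and $u,v\in\fM$,
\[
\Tr_{\fH_E}(w\mapsto uwv)=\sum_{Y\in\Irr(\cC)}
\frac{\overline{S_{E,Y}}}{S_{\one,Y}}\;
\varepsilon\bigl(u\,\bdy(Y)\bigr)\,\varepsilon\bigl(v\,\bdy(Y^\vee)\bigr).
\]
\end{theorem}

Here is the idea. For $u=[F,f]$ and $v=[G,g]$, the left hand side is also the
trace of an operator on the space of natural transformations
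$V\to F\otimes V\otimes G$. This space has a basis in which $V$ passes over a
simple strand $A$ and under a simple strand $B$. As $\sP$ exchanges over and
under, the operator exchanges the roles of $A$ and $B$. Only the pairs
$(A,B)=(Y,\sP Y)$ contribute to the trace, and these are the boundary loops.

The case $E=\one$ of the identity shows that $p_X\fM$ is a matrix algebra of
size $\pm M_X$. The other $E$ fix the signs: they give
$\dim p_X\fH_Ep_{X'}=N_{EX'}^XM_XM_{X'}$, so no two of the $M_X$ have
opposite signs, while $\sum_XS_{\one,X}M_X=1$.

The proof in \cite{OT} constructs a $C^*$-structure on $\fM$ from normalized
isomorphisms $X\to\sP X$ and their duals, analyzes a coherence obstruction of
$\sP$, and evaluates an averaging map by a long sequence of M\"obius diagrams.
The argument above replaces all three parts. It also gives the decomposition
of $\fH_E$ \cite[Theorem~1.5]{OT} at no further cost
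(Corollary~\ref{cor:bimodule}). In \cite{OT} this takes a second diagrammatic
computation and an action of the tube algebra. We do not treat the result of
\cite{OT} on the twists $\theta_X$.

Several ingredients have precedents. The definitions, and most of the
elementary facts in Section~\ref{sec:algebra}, are from \cite{OT}; we reprove
what we use. The case $E=\one$ of Theorem~\ref{thm:trace} and its
$d_E$-weighted sum over $E$ amount to \cite[Propositions~4.23 and~5.6]{OT},
and the full identity can be recovered from the final results there. What is
new is its direct proof, and its use to obtain those results, including the
sign of $M_X$. Our basis (Lemma~\ref{lem:basis}) is a form of M\"uger's
equivalence $Z(\cC)\simeq\cC\boxtimes\overline{\cC}$ \cite{Muger}; see
\cite{HK} for a graphical treatment. In this respect our route is related to
\cite[Remark~4.24]{OT}, which suggests using the Drinfeld center of an
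equivariantization of $\cC$ when the obstruction vanishes. The exchange of two
traces in Step~1 of Section~\ref{subsec:trace} is an elementary instance of
the secondary traces of Ben-Zvi and Nadler \cite{BZN}. Finally, for $E=\one$
the identity is a Cardy condition. That such a condition forces matrix
algebras, with one undetermined sign for each block, is shown by Moore and
Segal \cite[\S3]{MS}.

\subsection{Organization of the paper}
In Section~\ref{sec:setting} we turn $\sP$ into a monoidal functor which
switches crossings. Section~\ref{sec:algebra} sets up $\fM$, $\fH_E$ and
$\bdy$. Both theorems are proved in Section~\ref{sec:modules}, and
Section~\ref{sec:example} checks them in a small case.

\section{Setting}\label{sec:setting}

\subsection{Conventions}

Throughout, $\cC$ is a small strict pseudo-unitary modular tensor category
over $\bC$, with the spherical structure whose dimensions $d_X$ are the
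Frobenius--Perron dimensions. Sums over objects run over a set $\Irr(\cC)$ of
representatives of the simple objects, unless indicated otherwise. We put
$D:=(\sum_Xd_X^2)^{1/2}$, $N_{AB}^C:=\dim\Hom(A\otimes B,C)$ and
$\fF:=K_0(\cC)\otimes_\bZ\bC$. We write $\Tr$ for the trace of a linear map,
$\tr$ for the categorical trace, and $\ptr_E$ for the partial trace over a
leftmost tensor factor $E$.

Diagrams go upwards, and $X$ is the overstrand of the braiding $c_{X,Y}$. Call
a braid \emph{layered} if its strands are assigned to ordered layers so that
at each crossing the overstrand lies in a strictly higher layer. Given the
assignment, a layered braid is determined by its permutation.

The matrix $S_{X,Y}:=D^{-1}\tr(c_{Y,X}c_{X,Y})$ has the following standard
properties; see \cite[\S3.1]{BK} and \cite[Chapter~8]{EGNO}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $S$ is symmetric and unitary, $S_{\one,X}=d_X/D$, and
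\[
\overline{S_{X,Y}}=S_{X^\vee,Y}=D^{-1}\tr\bigl((c_{Y,X}c_{X,Y})^{-1}\bigr).
\]
\item\label{S2} (Verlinde formula.)
$N_{AB}^C=\sum_YS_{A,Y}S_{B,Y}\overline{S_{C,Y}}/S_{\one,Y}$. The elements
$e_X:=S_{\one,X}\sum_YS_{X,Y}[Y^\vee]$ are the primitive idempotents of
$\fF$, and $[Y]=\sum_X(S_{X,Y}/S_{\one,X})\,e_X$.
\item\label{S3} (Killing property, \cite[Corollary~3.1.11]{BK}.) A loop
colored by $\Omega:=\sum_Vd_V[V]$ around a strand $W$ acts as $D^2$ times the
projection onto the $\one$-isotypic part of $W$.
\end{enumerate}

\subsection{The involution as a monoidal functor}

\begin{definition}
An \emph{anti-monoidal involution} is a $\bC$-linear autoequivalence $\sP$ of
$\cC$, with an isomorphism $U_0\colon\one\to\sP\one$ and natural isomorphisms
$U_{X,Y}\colon\sP Y\otimes\sP X\to\sP(X\otimes Y)$ and
$\beta_X\colon X\to\sP^2X$, such that
\begin{align}
&U_{X,Y\otimes Z}(U_{Y,Z}\otimes\id)=U_{X\otimes Y,Z}(\id\otimes U_{X,Y}),
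  \tag{A1}\label{A1}\\
&U_{\one,X}(\id\otimes U_0)=\id=U_{X,\one}(U_0\otimes\id),\tag{A2}\label{A2}\\
&\sP(c_{X,Y})\,U_{X,Y}=U_{Y,X}\,c_{\sP X,\sP Y}^{-1},\tag{A3}\label{A3}\\
&\beta_{X\otimes Y}=\sP(U_{X,Y})\,U_{\sP Y,\sP X}(\beta_X\otimes\beta_Y),
  \qquad\beta_\one=\sP(U_0)\,U_0.\tag{A4}\label{A4}
\end{align}
\end{definition}

We fix one. As in \cite{OT}, the coherence condition
$\beta_{\sP X}=\sP(\beta_X)$ is not assumed. The following monoidal structure
is mentioned in \cite[Remark~3.16]{OT}.

\begin{lemma}\label{lem:J}
Put $J_{X,Y}:=U_{X,Y}\,c_{\sP X,\sP Y}$. Then $(\sP,J,U_0)$ is a monoidal
functor, $\beta$ is monoidal for this structure, and
$\sP(c_{X,Y})\,J_{X,Y}=J_{Y,X}\,c_{\sP Y,\sP X}^{-1}$.
\end{lemma}

\begin{proof}
By naturality of $c$, the two sides of the associativity axiom for $J$ are the
two sides of \eqref{A1}, precomposed with the positive half twist of
$\sP X\otimes\sP Y\otimes\sP Z$. The unit axioms are \eqref{A2}. By
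\eqref{A3} we have $\sP(c_{X,Y})J_{X,Y}=U_{Y,X}$, which is the last claim. It
implies $\sP(J_{X,Y})J_{\sP X,\sP Y}=\sP(U_{X,Y})U_{\sP Y,\sP X}$, so $\beta$
is monoidal by \eqref{A4}.
\end{proof}

From here on we suppress $J$ and $U_0$, as usual for a monoidal functor. Thus
$\sP\one=\one$, $\sP(X\otimes Y)=\sP X\otimes\sP Y$, and
\begin{equation}\label{eq:P}
\sP(c_{X,Y})=c_{\sP Y,\sP X}^{-1},\qquad
\beta_{X\otimes Y}=\beta_X\otimes\beta_Y,\qquad
U_{X,Y}=c_{\sP X,\sP Y}^{-1}.
\end{equation}
So $\sP$ acts on a braid by relabeling the strands and switching every
crossing. Being a monoidal equivalence, it preserves duals and
Frobenius--Perron dimensions; hence $d_{\sP X}=d_X$. For
$\varphi\colon\sP X\to\sP Y$, we denote by $\sP^{-1}(\varphi)\colon X\to Y$
its unique preimage.

We will often pass a strand $V$ under $B$ and over $A$:
\[
\sigma^{A,B}_V:=(c_{V,A}^{-1}\otimes\id_B)(\id_A\otimes c_{B,V})\colon
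A\otimes B\otimes V\to V\otimes A\otimes B .
\]

\begin{lemma}\label{lem:swap}
Given isomorphisms $a\colon A\to\sP B'$ and $a'\colon B\to\sP A'$, put
$\rho:=c_{\sP A',\sP B'}^{-1}(a\otimes a')\colon
A\otimes B\to\sP(A'\otimes B')$. Then
\[
(\id_{\sP V}\otimes\rho)\,\sigma^{A,B}_{\sP V}
=\sP\bigl(\sigma^{A',B'}_V\bigr)\,(\rho\otimes\id_{\sP V}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:P} and naturality, each side is $a\otimes a'\otimes\id$ followed
by the layered braid which reverses the order of three strands, with $\sP A'$
in the top layer, $\sP V$ in the middle and $\sP B'$ at the bottom.
\end{proof}

\section{The M\"obius fusion algebra and its bimodules}\label{sec:algebra}

\subsection{Definitions and basic properties}

Fix $E\in\Irr(\cC)$, and let $\Psi$ be the functor $Z\mapsto E\otimes\sP Z$.

\begin{definition}
The space $\fH_E$ is the quotient of $\bigoplus_{Z\in\cC}\Hom(Z,\Psi Z)$ by
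the relations
\[
[Z\oplus Z',h\oplus h']=[Z,h]+[Z',h'],\qquad
[Z,ha]=[Z,\Psi(a)h]\quad(a\in\End(Z)),
\]
where $[Z,h]$ is the class of $h\colon Z\to\Psi Z$. We put $\fM:=\fH_\one$.
\end{definition}

\begin{lemma}\label{lem:H}
These relations are together equivalent to
\begin{equation}\label{eq:cyclic}
[Z,ha]=[Z',\Psi(a)h]\qquad(a\colon Z\to Z',\ h\colon Z'\to\Psi Z).
\end{equation}
If $Z=\bigoplus_iZ_i$, with inclusions $\iota_i$ and projections $\pi_i$, then
\begin{equation}\label{eq:blocks}
[Z,h]=\sum_i\,[Z_i,\Psi(\pi_i)\,h\,\iota_i].
\end{equation}
The natural map $\bigoplus_{V\in\Irr(\cC)}\Hom(V,\Psi V)\to\fH_E$ is an
isomorphism.
\end{lemma}

\begin{proof}
Extend $a$ and $h$ by zero to $Z\oplus Z'$. The second relation then equates
the classes of $ha\oplus0$ and $0\oplus\Psi(a)h$, and the first turns this
into \eqref{eq:cyclic}. Conversely, \eqref{eq:cyclic} contains the second
relation. Applied to $h=\sum_i(h\iota_i)\pi_i$ it gives \eqref{eq:blocks},
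which contains the first.

Taking all $Z_i\in\Irr(\cC)$ in \eqref{eq:blocks} shows that the natural map
is onto. The sum of the $\Psi(\pi_i)h\iota_i$ with $Z_i=V$ is a contraction
over dual bases of $\Hom(V,Z)$ and $\Hom(Z,V)$. It is therefore independent of
the decomposition and takes the same value on both sides of
\eqref{eq:cyclic}. These sums define a left inverse.
\end{proof}

For $[F,f],[G,g]\in\fM$ and $[Z,h]\in\fH_E$, put
\begin{align*}
[F,f]\cdot[Z,h]&:=[F\otimes Z,\ (c_{\sP F,E}\otimes\id_{\sP Z})(f\otimes h)],\\
[Z,h]\cdot[G,g]&:=[Z\otimes G,\ h\otimes g].
\end{align*}
Both rules respect \eqref{eq:cyclic} in each variable, by naturality. For
$E=\one$ they make $\fM$ an algebra with unit $1=[\one,\id]$, and by the
hexagon axiom they make $\fH_E$ an $\fM$-bimodule. With $J$ restored, the
product reads
$[F,f][G,g]=[F\otimes G,\,U_{F,G}\,c_{\sP F,\sP G}(f\otimes g)]$, so these are
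the structures of \cite{OT}. In other words, $\fM$ is the twisted fusion ring
\cite[\S5]{DM} of the monoidal functor $\sP$.

Let $\varepsilon\colon\fM\to\bC$ be the component $V=\one$ in
Lemma~\ref{lem:H}. By \eqref{eq:blocks},
\begin{equation}\label{eq:eps}
\varepsilon([Z,f])=\Tr_{\Hom(\one,Z)}\bigl(s\mapsto\sP^{-1}(fs)\bigr).
\end{equation}

\begin{lemma}\label{lem:nondeg}
$\varepsilon$ does not vanish on any non-zero ideal of $\fM$.
\end{lemma}

\begin{proof}
For each $V\in\Irr(\cC)$ with $V\cong\sP V$, choose any isomorphism
$\xi_V\colon V\to\sP V$. The $[V,\xi_V]$ form a basis of $\fM$, and their
labels are closed under duality. By \eqref{eq:eps},
$\varepsilon([W,\xi_W][V^\vee,\xi_{V^\vee}])$ is the trace of an invertible
operator on $\Hom(\one,W\otimes V^\vee)$. This space is a line if $W=V$ and
zero otherwise. Hence the pairing $\varepsilon(uv)$ is non-degenerate.
\end{proof}

\subsection{Boundary loops}

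\begin{definition}
For $Y\in\cC$ let $\bdy(Y):=[Y\otimes\sP Y,b_Y]\in\fM$, where
\[
b_Y:=U_{Y,\sP Y}(\beta_Y\otimes\id)
=c_{\sP Y,\sP^2Y}^{-1}(\beta_Y\otimes\id).
\]
If $Y$ is simple and $\sP Y\cong Y^\vee$, let $\eta_Y$ be the scalar by which
$\phi\mapsto b_Y^{-1}\sP(\phi)$ acts on the line $\Hom(\one,Y\otimes\sP Y)$.
For the other simple $Y$ this space is zero, and we put $\eta_Y:=0$.
\end{definition}

Note that $b_Y$ is the morphism $\rho$ of Lemma~\ref{lem:swap} for
$(A,B)=(A',B')=(Y,\sP Y)$, $a=\beta_Y$ and $a'=\id$.

The pairs $(Z,f)$ with $f\colon Z\to\sP Z$ form a monoidal category, a
morphism $(Z,f)\to(Z',f')$ being a map $a\colon Z\to Z'$ with $\sP(a)f=f'a$.
By \eqref{eq:cyclic}, isomorphic pairs have the same class in $\fM$. By
naturality of $\beta$ and $c$, the assignments $z(Y):=(Y\otimes\sP Y,b_Y)$ and
$z(a):=a\otimes\sP(a)$ define a (non-additive) functor from $\cC$ to pairs.

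\begin{proposition}\label{prop:L}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\bdy$ induces a unital algebra homomorphism $\fF\to Z(\fM)$.
\item For $v=[G,g]\in\fM$ and $Y\in\Irr(\cC)$,
\[
\varepsilon\bigl(v\,\bdy(Y^\vee)\bigr)
=\Tr_{\Hom(Y\otimes\sP Y,\,G)}\bigl(t\mapsto\sP^{-1}(g\,t\,b_Y^{-1})\bigr).
\]
In particular $\varepsilon(\bdy(Y^\vee))=\eta_Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that $z$ is a monoidal functor, with $z(\one)=(\one,\id)$ and
\[
\mu:=\id_Y\otimes c_{\sP Y,Y'}\otimes\id_{\sP Y'}\colon
z(Y)\otimes z(Y')\to z(Y\otimes Y').
\]
Put the strands starting at $\sP Y,\sP Y'$ in an upper layer and those
starting at $Y,Y'$ in a lower one. By \eqref{eq:P}, both $b_{Y\otimes Y'}\,\mu$
and $\sP(\mu)(b_Y\otimes b_{Y'})$ consist of
$\beta_Y\otimes\id\otimes\beta_{Y'}\otimes\id$ followed by a layered braid
ending at $\sP Y\otimes\sP Y'\otimes\sP^2Y\otimes\sP^2Y'$. So they agree, and
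$\mu$ is an isomorphism of pairs. It is natural, and its associativity is
again an equality of layered braids.

\medskip\noindent(a)
As $z$ is monoidal, $\bdy$ is invariant under isomorphism, unital and
multiplicative. If $Y=\bigoplus_iY_i$, the diagonal block of $b_Y$ at
$Y_i\otimes\sP Y_j$ is
\[
\sP(\pi_i\otimes\sP\pi_j)\,b_Y\,(\iota_i\otimes\sP\iota_j)
=c_{\sP Y_i,\sP^2Y_j}^{-1}
\bigl(\beta_{Y_j}\pi_j\iota_i\otimes\sP(\pi_i\iota_j)\bigr)
=\delta_{ij}\,b_{Y_i},
\]
so $\bdy$ is additive by \eqref{eq:blocks}. By Lemma~\ref{lem:swap} and
naturality, $\sigma^{Y,\sP Y}_F$ is an isomorphism of pairs
$z(Y)\otimes(F,f)\to(F,f)\otimes z(Y)$. So $\bdy(Y)$ is central.

\medskip\noindent(b)
Monoidal functors preserve duals, so there is a coevaluation
$k\colon(\one,\id)\to z(Y)\otimes z(Y^\vee)$. It is a morphism of pairs, that
is, $\sP(k)=(b_Y\otimes b_{Y^\vee})k$, and $t\mapsto(t\otimes\id)k$ is a
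bijection from $\Hom(Y\otimes\sP Y,G)$ to
$\Hom(\one,G\otimes Y^\vee\otimes\sP(Y^\vee))$. For
$t':=\sP^{-1}(g\,t\,b_Y^{-1})$ we get
\[
\sP\bigl((t'\otimes\id)k\bigr)=(g\otimes b_{Y^\vee})(t\otimes\id)k .
\]
So the bijection carries $t\mapsto t'$ to the operator in \eqref{eq:eps} for
$v\,\bdy(Y^\vee)$. Finally let $v=1$. For $\phi\colon\one\to Y\otimes\sP Y$,
the scalar $t'\phi$ equals
$\sP(t'\phi)=t\,b_Y^{-1}\sP(\phi)=\eta_Y\,t\phi$. Hence $t'=\eta_Yt$.
\end{proof}

\section{Traces and simple modules}\label{sec:modules}

\subsection{A generality on modular tensor categories}

This subsection does not involve $\sP$. Fix $F,G\in\cC$, let $\Phi$ be the
functor $V\mapsto F\otimes V\otimes G$, and let
\[
\fN\cong\bigoplus_{V\in\Irr(\cC)}\Hom(V,\Phi V)
\]
be the space of natural transformations $\id_\cC\Rightarrow\Phi$. For
$s\colon\one\to F\otimes A\otimes B$ and $t\colon A\otimes B\to G$, define
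$\Theta(s\otimes t)\in\fN$ by
\[
\Theta(s\otimes t)_V:=(\id_{F\otimes V}\otimes t)
(\id_F\otimes\sigma^{A,B}_V)(s\otimes\id_V)=
\begin{tikzpicture}[dg]
\draw (0,0.5)--(0,3.2); \draw (1.2,0.5)--(1.2,2.5); \draw (1.55,2.5)--(1.55,3.2);
\draw[front,rounded corners=5pt] (2.8,0)--(2.8,1.6)--(0.6,1.6)--(0.6,3.2);
\draw[front] (1.9,0.5)--(1.9,2.5);
\node[cpn,minimum width=18mm] at (0.95,0.5) {$s$};
\node[cpn,minimum width=9mm] at (1.55,2.5) {$t$};
\node[above] at (0,3.2) {$F$}; \node[above] at (0.6,3.2) {$V$};
\node[above] at (1.55,3.2) {$G$}; \node[below] at (2.8,0) {$V$};
\node at (0.95,1.15) {$A$}; \node at (2.17,1.15) {$B$};
\end{tikzpicture}.
\]

\begin{lemma}\label{lem:basis}
The map
\[
\Theta\colon\bigoplus_{A,B\in\Irr(\cC)}
\Hom(\one,F\otimes A\otimes B)\otimes\Hom(A\otimes B,G)\to\fN
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Summing over $B$, the source has dimension
$\sum_A\dim\Hom(\one,F\otimes A\otimes A^\vee\otimes G)$. This equals
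$\dim\fN$ because $\fF$ is commutative. It remains to prove injectivity.

For $A',B'\in\Irr(\cC)$, $s'\colon F\otimes A'\otimes B'\to\one$ and
$t'\colon G\to A'\otimes B'$, consider the linear form on $\fN$
\[
\lambda(\alpha):=\sum_Vd_V\tr\Bigl((s'\otimes\id_V)
\bigl(\id_F\otimes\sigma^{A',B'}_V\bigr)^{-1}
(\id_{F\otimes V}\otimes t')\,\alpha_V\Bigr).
\]
Then $\lambda(\Theta(s\otimes t))=s'(\id_F\otimes K)s$, where
\[
K=
\begin{tikzpicture}[dg]
\draw (0.4,0.6) arc[start angle=-90,end angle=90,x radius=1.1,y radius=0.9];
\draw[front] (0.8,0)--(0.8,3); \draw (0,0)--(0,3);
\draw[front] (0.4,2.4) arc[start angle=90,end angle=270,x radius=1.1,y radius=0.9];
\node[cpn,minimum width=10mm] at (0.4,1.5) {$t't$};
\node[right] at (1.45,1.5) {$\Omega$};
\node[below] at (0,0) {$A$}; \node[below] at (0.8,0) {$B$};
\node[above] at (0,3) {$A'$}; \node[above] at (0.8,3) {$B'$};
\end{tikzpicture}
=
\begin{tikzpicture}[dg]
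\draw (1.4,0.4) arc[start angle=-90,end angle=90,x radius=0.3,y radius=1.1];
\draw (0,0)--(0,3);
\draw[front,rounded corners=4pt]
  (2.3,0)--(2.3,0.9)--(0.45,0.9)--(0.45,2.1)--(2.3,2.1)--(2.3,3);
\draw[front] (1.4,2.6) arc[start angle=90,end angle=270,x radius=0.3,y radius=1.1];
\node[cpn,minimum width=7mm] at (0.22,1.5) {$t't$};
\node[right] at (1.65,1.5) {$\Omega$};
\node[below] at (0,0) {$A$}; \node[below] at (2.3,0) {$B$};
\node[above] at (0,3) {$A'$}; \node[above] at (2.3,3) {$B'$};
\end{tikzpicture}
\overset{\text{\ref{S3}}}{=}\delta_{B,B'}\frac{D^2}{d_B}\;
\begin{tikzpicture}[dg]
\draw (0,0)--(0,3); \draw (1.9,0)--(1.9,3);
\draw[rounded corners=5pt] (0.45,0.8) rectangle (1.1,2.2);
\node[cpn,minimum width=7mm] at (0.22,1.5) {$t't$};
\node[above] at (0.78,2.15) {$B$};
\node[below] at (0,0) {$A$}; \node[below] at (1.9,0) {$B$};
\node[above] at (0,3) {$A'$}; \node[above] at (1.9,3) {$B$};
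\end{tikzpicture}.
\]
In the middle equality the left half of the loop was pulled across the front
of the coupon. By Schur's lemma,
\[
\lambda(\Theta(s\otimes t))
=\delta_{A,A'}\,\delta_{B,B'}\,\frac{D^2}{d_Ad_B}\,(s's)\,\tr(t't).
\]
The pairings $s's$ and $\tr(t't)$ are non-degenerate, so the forms
$\lambda\circ\Theta$ separate the points of the source.
\end{proof}

For simple $A$ and $B$, let $\fN_{A,B}$ be the span of the corresponding
$\Theta(s\otimes t)$. It depends only on the isomorphism classes of $A$ and
$B$, and $\fN=\bigoplus_{A,B}\fN_{A,B}$.

\subsection{The trace formula}\label{subsec:trace}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
By bilinearity we may take $u=[F,f]$ and $v=[G,g]$. Recall that
$\Phi V=F\otimes V\otimes G$ and $\Psi V=E\otimes\sP V$. With
\[
\gamma_V:=(c_{\sP F,E}\otimes\id)(f\otimes\id_{\Psi V}\otimes g)\colon
\Phi\Psi V\to\Psi\Phi V,
\]
we have $u\,[V,h]\,v=[\Phi V,\gamma_V\Phi(h)]$. Define an operator $T$ on
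$\fN$ by
\[
(T\alpha)_V:=\sP^{-1}\bigl(\ptr_E(\gamma_V\,\alpha_{\Psi V})\bigr).
\]
We compute $\Tr T$ in two bases.

\medskip\noindent\emph{Step 1. The left hand side is $\Tr T$.}
For $V\in\Irr(\cC)$, let $\iota_i,\pi_i$ be the inclusions and projections of
the copies of $V$ in $\Phi V$, and $h_j,k_j$ those of the copies of $V$ in
$\Psi V$. The $[V,h_j]$ form a basis of $\fH_E$, and \eqref{eq:blocks} gives
\begin{equation}\label{eq:double}
\Tr_{\fH_E}(w\mapsto uwv)
=\sum_{V,i,j}\frac1{d_V}
\tr\bigl(k_j\,\Psi(\pi_i)\,\gamma_V\,\Phi(h_j)\,\iota_i\bigr).
\end{equation}
The space $\fN$ has a basis indexed by the pairs $(V,i)$. The basis vector
$\alpha$ has $\alpha_V=\iota_i$ and vanishes on the other members of
$\Irr(\cC)$, so $\alpha_{\Psi V}=\sum_j\Phi(h_j)\iota_ik_j$ by naturality. The
corresponding diagonal entry of $T$ is the scalar $\pi_i(T\alpha)_V$. Applying
$\sP$ and taking $\tr$, we find that it equals
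\[
\frac1{d_{\sP V}}\sum_j
\tr\bigl(\Psi(\pi_i)\,\gamma_V\,\Phi(h_j)\,\iota_i\,k_j\bigr).
\]
As $d_{\sP V}=d_V$, these entries add up to \eqref{eq:double}.

\medskip\noindent\emph{Step 2. On $\fN_{A,B}$ the strand $E$ contributes a
scalar.}
Let $\alpha=\Theta(s\otimes t)\in\fN_{A,B}$. In
$\ptr_E(\gamma_V\alpha_{E\otimes\sP V})$, the closed strand $E$ passes under
$B$, over $A$ and under $F$, and crosses nothing else. It can be slid behind
the coupon $s$ until it encircles $A$ alone:
\[
\begin{tikzpicture}[dg]
\draw (0.9,0.6)--(0.9,2.4);
\draw[front,rounded corners=6pt] (-0.6,0) rectangle (2.4,1.6);
\draw[->] (2.4,0.6)--(2.4,0.9);
\draw[front] (0,0.6)--(0,2.4); \draw[front] (1.8,0.6)--(1.8,2.4);
\node[cpn,minimum width=18mm] at (0.9,0.6) {$s$};
\node[right] at (2.4,0.8) {$E$};
\node[above] at (0,2.4) {$F$}; \node[above] at (0.9,2.4) {$A$};
\node[above] at (1.8,2.4) {$B$};
\end{tikzpicture}
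=\;
\begin{tikzpicture}[dg]
\draw (1.4,1.6) arc[start angle=0,end angle=180,x radius=0.5,y radius=0.22];
\draw[front] (0.9,0.6)--(0.9,2.4);
\draw[front] (0.4,1.6) arc[start angle=180,end angle=360,x radius=0.5,y radius=0.22];
\draw[->] (0.9,1.38) arc[start angle=270,end angle=228,x radius=0.5,y radius=0.22];
\draw (0,0.6)--(0,2.4); \draw (1.8,0.6)--(1.8,2.4);
\node[cpn,minimum width=18mm] at (0.9,0.6) {$s$};
\node at (1.42,2.02) {$E$};
\node[above] at (0,2.4) {$F$}; \node[above] at (0.9,2.4) {$A$};
\node[above] at (1.8,2.4) {$B$};
\end{tikzpicture}
\;=\kappa_A\,s,\qquad
\kappa_A:=\frac{\overline{S_{E,A}}}{S_{\one,A}} .
\]
Here the small loop is $\ptr_E((c_{A,E}c_{E,A})^{-1})$, which is
$\kappa_A\id_A$ by \ref{S1}. Therefore
\begin{equation}\label{eq:T}
\sP\bigl((T\alpha)_V\bigr)
=\kappa_A\,(f\otimes\id_{\sP V}\otimes g)\,\alpha_{\sP V}.
\end{equation}

\medskip\noindent\emph{Step 3. $T$ permutes the summands $\fN_{A,B}$.}
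Choose simple $A',B'$ with isomorphisms $A\to\sP B'$ and $B\to\sP A'$, and let
$\rho$ be as in Lemma~\ref{lem:swap}. That lemma says
$\sigma^{A,B}_{\sP V}=(\id\otimes\rho^{-1})\,\sP(\sigma^{A',B'}_V)\,
(\rho\otimes\id)$. Substituting this into \eqref{eq:T}, we get
\begin{equation}\label{eq:T-blocks}
T\,\Theta(s\otimes t)=\kappa_A\,
\Theta\Bigl(\sP^{-1}\bigl((f\otimes\rho)s\bigr)\otimes
\sP^{-1}\bigl(g\,t\,\rho^{-1}\bigr)\Bigr)\in\fN_{A',B'}.
\end{equation}
By Lemma~\ref{lem:basis}, only the summands with $A'\cong A$ and $B'\cong B$
contribute to $\Tr T$. Since $\sP^2\cong\id_\cC$, these are the
$\fN_{Y,\sP Y}$ with $Y\in\Irr(\cC)$, and for them we may take $\rho=b_Y$. On
$\fN_{Y,\sP Y}$, formula \eqref{eq:T-blocks} is $\kappa_Y$ times the tensor
product of an operator on $s$ and an operator on $t$. The first has trace
$\varepsilon(u\,\bdy(Y))$ by \eqref{eq:eps}, and the second has trace
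$\varepsilon(v\,\bdy(Y^\vee))$ by Proposition~\ref{prop:L}(b).
\end{proof}

\begin{remark}
In TQFT language, which the proof does not use, $\fH_E$ and $\fN$ should be
the state spaces of a Klein bottle and of a torus with marked points. The two
traces in Step~1 then agree because the product of the Klein bottle and a
circle is also the mapping torus of a reflection of the torus.
\end{remark}

\subsection{The structure of \texorpdfstring{$\fM$ and $\fH_E$}{M and H}}

By Proposition~\ref{prop:L}(a), the $p_X=\bdy(e_X)$ are orthogonal central
idempotents with sum $1$. Put
\[
\tau_X(u):=\varepsilon(p_Xu)/S_{\one,X}.
\]
By \ref{S2} and Proposition~\ref{prop:L}(b),
\begin{equation}\label{eq:tau}
\tau_X(1)=\sum_YS_{X,Y}\,\eta_Y=M_X,\qquad
\varepsilon\bigl(u\,\bdy(Y)\bigr)=\sum_XS_{X,Y}\,\tau_X(u).
\end{equation}
Insert the second identity into Theorem~\ref{thm:trace}. The coefficient of
$\tau_X(u)\tau_{X'}(v)$ is
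$\sum_Y\overline{S_{E,Y}}\,\overline{S_{X',Y}}\,S_{X,Y}/S_{\one,Y}$, so the
complex conjugate of the Verlinde formula gives
\begin{equation}\label{eq:character}
\Tr_{\fH_E}(w\mapsto uwv)=\sum_{X,X'}N_{EX'}^X\,\tau_X(u)\,\tau_{X'}(v).
\end{equation}
In particular, for $E=\one$,
\begin{equation}\label{eq:cardy}
\Tr_{\fM}(w\mapsto p_Xuwv)=\tau_X(u)\,\tau_X(v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a), (b) If $u$ lies in the radical of $\fM$, then $w\mapsto p_Xuwu$ is
nilpotent, so $\tau_X(u)^2=0$ for all $X$ by \eqref{eq:cardy}. Thus
$\varepsilon=\sum_XS_{\one,X}\tau_X$ vanishes on the radical, and $\fM$ is
semisimple by Lemma~\ref{lem:nondeg}.

Suppose that $p_X\fM=I\oplus I'$ with non-zero ideals $I,I'$. By
Lemma~\ref{lem:nondeg} there are $u\in I$ and $v\in I'$ with
$\tau_X(u)\tau_X(v)\neq0$. But $u\fM v=0$, which contradicts
\eqref{eq:cardy}. So the non-zero $p_X\fM$ are the simple factors of $\fM$.
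This proves (b), and shows that the $p_X$ span $Z(\fM)$, which proves (a).

\medskip\noindent(c)
Putting $u=p_X$ and $v=p_{X'}$ in \eqref{eq:character}, we obtain
\[
\dim p_X\fH_Ep_{X'}=N_{EX'}^X\,M_XM_{X'}.
\]
For $E=\one$ and $X'=X$ this reads $(\dim V_X)^2=M_X^2$, so
$M_X=\pm\dim V_X$. For arbitrary $X,X'$, let $E$ be a simple summand of
$X\otimes X'^\vee$. Then $N_{EX'}^X>0$, and hence $M_XM_{X'}\ge0$. So the
non-zero $M_X$ all have the same sign. This sign is positive, because
$\sum_XS_{\one,X}M_X=\varepsilon(1)=1$ and $S_{\one,X}>0$.
\end{proof}

The device of linking $X$ to $X'$ by a suitable $E$ is borrowed from
\cite[\S5.3]{OT}, where it is used to compare twists.

\begin{corollary}[{\cite[Theorem~1.5]{OT}}]\label{cor:bimodule}
As an $\fM$-bimodule,
$\fH_E\cong\bigoplus_{X,X'}(V_X\otimes V_{X'}^*)^{\oplus N_{EX'}^X}$.
\end{corollary}

\begin{proof}
For $v=1$, \eqref{eq:cardy} reads $M_X\Tr_{V_X}(u)=M_X\tau_X(u)$. If $M_X=0$,
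then $p_X=0$ and $\tau_X=0$. So $\tau_X$ is always the character of $V_X$. By
\eqref{eq:character}, the two sides have the same character as modules over
the semisimple algebra $\fM\otimes\fM^{\mathrm{op}}$.
\end{proof}

\section{An example}\label{sec:example}

Let $\cC$ be the toric code: the simple objects are the
$x=(x_1,x_2)\in(\bZ/2)^2$, the associator is trivial, and
$c_{x,y}=(-1)^{x_1y_2}$. As $c_{x,y}=\pm1$, the identity functor is an
anti-monoidal involution with $U_{x,y}=1$ and $\beta_x=1$. The basis
$m_x:=[x,\id]$ of $\fM$ multiplies by $m_xm_y=(-1)^{x_1y_2}m_{x+y}$. So
$\fM\cong\Mat_2(\bC)$, and $\varepsilon$ is half the matrix trace.

Every $\bdy(y)$ equals $1$, so $\eta_y=1$, and \eqref{eq:MX} gives
$M_x=2\delta_{x,0}$, in agreement with Theorem~\ref{thm:main}. The right hand
side of Theorem~\ref{thm:trace} is
$4\,\delta_{E,0}\,\varepsilon(u)\varepsilon(v)$. Indeed $\fH_E=0$ for
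$E\neq0$, and on a matrix algebra the trace of $w\mapsto uwv$ is the product
of the traces of $u$ and $v$.

\begin{thebibliography}{BBCJW}

\bibitem[BBCJW]{BBCJW}
M.~Barkeshli, P.~Bonderson, M.~Cheng, C.-M.~Jian, and K.~Walker,
\emph{Reflection and time reversal symmetry enriched topological phases of
matter: path integrals, non-orientable manifolds, and anomalies},
Commun. Math. Phys. \textbf{374} (2020), 1021--1124.

\bibitem[BK]{BK}
B.~Bakalov and A.~Kirillov, Jr.,
\emph{Lectures on tensor categories and modular functors},
University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem[BZN]{BZN}
D.~Ben-Zvi and D.~Nadler, \emph{Secondary traces}, arXiv:1305.7177.

\bibitem[DM]{DM}
T.~Deshpande and S.~Mukhopadhyay,
\emph{Crossed modular categories and the Verlinde formula for twisted
conformal blocks}, arXiv:1909.10799.

\bibitem[EGNO]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories},
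Mathematical Surveys and Monographs 205, Amer. Math. Soc., 2015.

\bibitem[HK]{HK}
L.~Hardiman and A.~King, \emph{Decomposing the tube category},
arXiv:1806.01800.

\bibitem[MS]{MS}
G.~W.~Moore and G.~Segal,
\emph{D-branes and K-theory in 2D topological field theory},
arXiv:hep-th/0609042.

\bibitem[M\"ug]{Muger}
M.~M\"uger, \emph{From subfactors to categories and topology II. The quantum
double of tensor categories and subfactors},
J. Pure Appl. Algebra \textbf{180} (2003), 159--219, arXiv:math/0111205.

\bibitem[OT]{OT}
I.~Orii and Y.~Tachikawa, \emph{M\"obius Fusion Algebra}, arXiv:2611.29234.

\end{thebibliography}
\end{document}
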